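\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\EE}{E}

\title{Forbidden Subgraph Bounds for Two Entangled Provers\\
Exist Only for Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Verbitsky, the classical value of a repeated game tends to
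zero at a rate that depends on the question set alone. We determine all
two-prover question sets for which this remains true when the provers
share entanglement.

If the question graph is a forest, the decay is exponential. For every
other graph there is no decay: for each $\gamma\in(0,1)$ and each $n$ there
is a game of entangled value at most $1-c\gamma$ whose $n$-fold repetition
has entangled value at least $1-\gamma$, where $c>0$ depends only on the
graph. In particular, the dependence on the answer size cannot be removed
from the entangled parallel repetition theorem, even for one-bit questions.
With countably many answers, that theorem is false.
\end{abstract}

\section{Introduction}

\subsection{Two-prover games}

In a \emph{two-prover game} $\cG$ a verifier draws a pair $(u,v)$ uniformly
from a finite \emph{question set} $Q\subseteq S\times T$. Alice is given
$u$ and Bob is given $v$. Without communicating, they return answers from
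finite sets $\cA$ and $\cB$. A predicate of the two questions and the two
answers decides whether they win. We regard $Q$ as the edge set of a
bipartite graph.

The \emph{classical value} $\val(\cG)$ is the best winning probability when
each answer is a function of the corresponding question. The
\emph{entangled value} $\val^*(\cG)$ is the supremum of the winning
probability when the provers obtain their answers by measuring a shared
finite-dimensional quantum state. Formal definitions are in
Section~\ref{sec:prelim}.

\subsection{Parallel repetition}

In the repeated game $\cG^n$ the provers receive $n$ independent pairs of
questions at once and must win all $n$ coordinates. An upper bound on the
value of $\cG^n$ that involves $Q$ and $n$, but not the answer sets, is
called a \emph{forbidden subgraph bound}. For classical provers such a
bound always exists.

\begin{theorem}[\cite{Ver96}]\label{thm:verbitsky}
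For every question set $Q$ there is a sequence $\omega_Q(n)\to0$ such that
$\val(\cG^n)\le\omega_Q(n)$ for all games $\cG$ on $Q$ with $\val(\cG)<1$.
\end{theorem}

Entangled values can lie arbitrarily close to one without being equal to
it, so the entangled version of this statement has to include a gap.

\begin{definition}
Let $\omega^*_Q(n,\epsilon)$ be the supremum of $\val^*(\cG^n)$ over the
games $\cG$ on $Q$ with $\val^*(\cG)\le1-\epsilon$. We say that $Q$
\emph{admits entangled parallel repetition} if
$\lim_{n\to\infty}\omega^*_Q(n,\epsilon)=0$ for every $\epsilon>0$.
\end{definition}

\paragraph{Background}
Theorem~\ref{thm:verbitsky} is deduced from the density Hales--Jewett
theorem. Feige and Verbitsky \cite{FV02} expressed the optimal
$\omega_Q(n)$ as an extremal problem on graphs. H\k{a}z{\l}a, Holenstein and
Rao \cite{HHR16} showed that the multi-prover form of
Theorem~\ref{thm:verbitsky} is equivalent to the density Hales--Jewett
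theorem, and Mittal \cite{Mit25} gave further equivalences of this kind.
The paper \cite{HHR16} also studies which question graphs have good
forbidden subgraph bounds. It proves exponential decay for all graphs of
treewidth at most two, and gives a new proof of it for complete bipartite
graphs.

These arguments start from the set of question vectors on which a
deterministic strategy wins. An entangled strategy has no such set. Bounds
that are free of the answer size are known for entangled XOR games
\cite{CSUU08}, unique games \cite{KRT10} and projection games \cite{DSV15},
and for a modified form of repetition \cite{KV11}. They also hold for all
two-prover games if the provers may use arbitrary no-signaling correlations
\cite{Hol09}. Thus decay independent of the answer size holds both for a
weaker and for a stronger model of provers. To our knowledge, it was not
known whether it holds for entangled provers.

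\subsection{Our results --- classification of question sets}

We settle the question for every two-prover question set.

\begin{theorem}\label{thm:main}
A two-prover question set $Q$ admits entangled parallel repetition if and
only if it is a forest. More precisely:
\begin{enumerate}
\item If $Q$ is a forest, then every game $\cG$ on $Q$ with
$\val^*(\cG)<1$ satisfies $\val^*(\cG^n)\le\exp(-\Omega(n/|Q|^2))$.
\item If $Q$ contains a cycle, then there is $c_Q>0$ such that for every
$\gamma\in(0,1)$ and every $n\ge1$ some game $\cG$ on $Q$ satisfies
\[
\val^*(\cG)\le1-c_Q\gamma
\qquad\text{and}\qquad
\val^*(\cG^n)\ge1-\gamma\;.
\]
\end{enumerate}
\end{theorem}

The first part follows quickly from \cite{Hol09}. The second part is the
main result. Since $\val^*(\cG^n)\le\val^*(\cG)$, it is optimal up to the
constant $c_Q$: no number of repetitions is guaranteed to increase the
losing probability by more than a fixed factor. This happens already on
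cycles and on complete bipartite graphs, where the classical decay is
exponential.

Theorem~\ref{thm:verbitsky} also holds for countably infinite answer sets
(see \cite{Mit25}). With entanglement, one such game defeats all numbers of
repetitions.

\begin{corollary}\label{cor:infinite}
For every $\gamma\in(0,1)$ there is a two-prover game $\cG$ with
independent uniform one-bit questions and countably many answers such that
$\val^*(\cG)<1$ and $\val^*(\cG^n)\ge1-\gamma$ for all $n$.
\end{corollary}

The negative result extends to many multi-prover question sets, among them
the GHZ set $\{(x,y,z)\in\F_2^3:x+y+z=0\}$.

\begin{corollary}\label{cor:multi}
The conclusion of the second part of Theorem~\ref{thm:main} holds for every
multi-prover question set whose projection to some two provers contains a
cycle.
\end{corollary}

\subsection{Our results --- ingredients of the construction}

As in \cite{FV02}, the provers announce which of the $n$ coordinates they
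claim to be playing, and they report data for all $n$ coordinates. In our
games the data are pairs of long strings $(a_j,b_j)$. The verifier rejects
if a checksum $\sum_jh_j(a_j,b_j)$ vanishes. Honest provers report the same
data in every coordinate, so they win all coordinates or fail the checksum
together. In a single game, the provers are forced to generate the strings
of the announced coordinate at random, but they may choose all the other
strings. Three steps make this work.

First, in Section~\ref{sec:checksum} we build a checksum that stays almost
uniform under any such choice, even one made with entanglement. It is in
the spirit of extractors for aligned somewhere-random sources \cite{Rao06}
and of non-malleable extractors \cite{DW09}.

Second, in Section~\ref{sec:pauli} we test the Pauli relations on any number
of qubits with a constant number of questions and constant robustness.
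Robust tests of these relations go back to Natarajan and Vidick
\cite{NV17}, and de la Salle \cite{dlS22} used spectral gaps to reduce the
number of questions. We combine the Mermin--Peres square
\cite{Mer90,Per90} with Kassabov's expanders \cite{Kas07}. In
Section~\ref{sec:complete} the test is used to treat the provers' own
measurement outcomes as if they were questions. This is the
\emph{introspection} idea of Natarajan and Wright \cite{NW19}; see
\cite{NZ23} for its use in reaching constant question size. At this point
we have the theorem for one large complete bipartite graph.

Third, in Section~\ref{sec:cycles} we use the chained Bell inequality
\cite{BC90} to let a cycle simulate the graph obtained by doubling each of
its vertices. A constant number of such steps covers every cycle.

\subsection{Comparison with information-theoretic bounds}

Raz \cite{Raz98} proved exponential decay of the classical value, with an
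exponent inversely proportional to the answer length. For general entangled
games Yuen \cite{Yue16} obtained polynomial decay, and a recent preprint
\cite{OAI26} obtains
\[
\val^*(\cG^n)\le
\exp\left(-\Omega\left(\frac{\epsilon^5n}{1+\log(|\cA||\cB|)}\right)\right)
\quad\text{when }\val^*(\cG)\le1-\epsilon\;.
\]
For classical provers, Theorem~\ref{thm:verbitsky} allows one to remove the
answer size from such bounds at the price of a slower rate that depends on
$Q$. Theorem~\ref{thm:main} shows that for entangled provers this is
impossible at any rate.

Our result has three limitations. For fixed $Q$ and $\gamma$ our answers
have $2^{n\,\mathrm{polylog}\,n}$ bits, so we do not determine the optimal
dependence on the answer size. We bound the value over finite-dimensional
strategies and make no claim about commuting-operator strategies. Finally,
we do not improve the classical bounds of \cite{HHR16}, and
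Corollary~\ref{cor:multi} does not cover the question sets that encode the
density Hales--Jewett theorem there.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. Expectations over a finite set are uniform,
and logarithms are to base two. The Schatten norms of a matrix are denoted
by $\|\cdot\|_p$. Inverses of positive semidefinite matrices are taken on
their supports. An operator of one prover is identified with its tensor
product with the identity of the other prover. In particular, Alice's
operators commute with Bob's.

\subsection{Definitions}

\begin{definition}[Strategies and error]
A \emph{strategy} consists of a unit vector $\psi$ in the tensor product of
two finite-dimensional Hilbert spaces and, for each question, a measurement
on the space of the prover who receives it. Its \emph{error} is the maximum
over $(u,v)\in Q$ of the probability of losing on $(u,v)$. We let
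$\err(\cG)$ be the infimum of the error over all strategies.
\end{definition}

By Naimark's theorem we may take all measurements to be projective, and we
do so when analyzing a given strategy. Clearly
\begin{equation}\label{eq:err}
\val^*(\cG)\le1-\err(\cG)/|Q|\;.
\end{equation}
We let the format of an answer depend on the question. A malformed answer
is read as a fixed well-formed one.

\begin{definition}[Resistant graphs]
Let $\cG$ be a game on $Q\subseteq S\times T$. An
\emph{$(n,\gamma)$-strategy} for $\cG$ is a strategy with questions in $S^n$
and $T^n$ that has the following property. For \emph{every} pair of
question vectors, with probability at least $1-\gamma$ the answers win all
coordinates $i$ with $(u_i,v_i)\in Q$.

We call $Q$ \emph{resistant} if there is $c>0$ such that for all
$\gamma\in(0,1)$ and $n\ge1$ some game $\cG$ on $Q$ has
$\err(\cG)\ge c\gamma$ and an $(n,\gamma)$-strategy.
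\end{definition}

An $(n,\gamma)$-strategy shows that $\val^*(\cG^n)\ge1-\gamma$, whatever the
distribution on $Q$. By \eqref{eq:err}, the second part of
Theorem~\ref{thm:main} will follow once we show that graphs with a cycle
are resistant.

\begin{claim}\label{cl:monotone}
A graph with a resistant subgraph is resistant.
\end{claim}

\begin{proof}
Extend a game on the subgraph by always accepting on the other edges. This
does not decrease $\err$. In the $(n,\gamma)$-strategy, each prover first
replaces all questions outside the subgraph by a fixed question inside it.
\end{proof}

\subsection{Reduction of a family of games to one game}

Given games $\cG_j$ on the same question set, let $\bigoplus_j\cG_j$ be the
following game. Each prover names an index $j$ and gives an answer for
$\cG_j$. They win if the indices agree and the answers win that game.

\begin{lemma}\label{lem:sum}
Let $Q$ be connected, and let $(\cG_j)$ be a finite family of games on $Q$.
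Then $\err(\bigoplus_j\cG_j)\ge\min_j\err(\cG_j)/(6|Q|^3)$.
\end{lemma}

\begin{proof}
Take a strategy with error $\epsilon$. For a question $u$ of either prover,
let $I^u_j$ be the projection onto the outcomes that name $j$. For every
edge $(u,v)$ we have $\sum_j\|(I^u_j-I^v_j)\psi\|^2\le2\epsilon$. Fix a
question $u_0$ and put $\psi_j=I^{u_0}_j\psi$, so that
$\sum_j\|\psi_j\|^2=1$. Following a path from $u_0$ to $u$ gives
\[
\sum_j\|I^u_j\psi-\psi_j\|^2\le2|Q|^2\epsilon\;.
\]
Let $W^{uv}_j$ project onto the outcomes on $(u,v)$ in which both provers
name $j$ and win. Then $\sum_j\|(1-W^{uv}_j)I^u_j\psi\|^2$ is the
probability of losing on $(u,v)$, which is at most $\epsilon$. By the
triangle inequality,
\[
\sum_j\sum_{(u,v)\in Q}\|(1-W^{uv}_j)\psi_j\|^2
\le|Q|\,(1+\sqrt2|Q|)^2\epsilon\le6|Q|^3\epsilon\;.
\]
Hence for some $j$ with $\psi_j\ne0$ the inner sum is at most
$6|Q|^3\epsilon\|\psi_j\|^2$. The same measurements on the state
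$\psi_j/\|\psi_j\|$ give a strategy for $\cG_j$ with error at most
$6|Q|^3\epsilon$.
\end{proof}

\section{Forests Admit Exponential Parallel Repetition}

A \emph{no-signaling strategy} assigns a distribution on answer pairs to
each question pair, in such a way that the marginal of each answer depends
only on the corresponding question. Entangled strategies are no-signaling,
so the resulting value satisfies $\val\le\val^*\le\val^{\mathrm{ns}}$.

\begin{theorem}[\cite{Hol09}]\label{thm:ns}
There is an absolute constant $c>0$ such that every two-prover game with
$\val^{\mathrm{ns}}(\cG)\le1-\epsilon$ satisfies
$\val^{\mathrm{ns}}(\cG^n)\le(1-c\epsilon^2)^n$.
\end{theorem}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Take a no-signaling strategy for a game on a forest, and root each tree.
Sample an answer for each root from its marginal. Then sample the answer of
each child from the distribution on the edge to its parent, conditioned on
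the parent's answer. This is a random classical strategy with the original
distribution on every edge. So $\val^{\mathrm{ns}}(\cG)=\val(\cG)$.

If $\val^*(\cG)<1$, every classical strategy loses on some edge. Therefore
$\val^{\mathrm{ns}}(\cG)\le1-1/|Q|$, and Theorem~\ref{thm:ns} applies.
\end{proof}

\section{A Checksum That Entangled Provers Cannot Bias}\label{sec:checksum}

Our goal in this section is the following statement.

\begin{theorem}\label{thm:checksum}
For all $n,w\ge1$ there are a positive multiple $m$ of three and functions
$h_1,\dots,h_n:\F_2^m\times\F_2^m\to\F_2^w$ with the following property.
Fix $i\in[n]$. Give Alice $a_i$ and Bob $b_i$, independent and uniform in
$\F_2^m$. Let them use any strategy to output $(a_j)_{j\ne i}$ and
$(b_j)_{j\ne i}$, respectively. Then
\[
\frac12\cdot2^{-w}\le\Pr\Big[\sum_{j=1}^nh_j(a_j,b_j)=0\Big]
\le\frac32\cdot2^{-w}\;.
\]
\end{theorem}

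As $j$ grows, $h_j$ will read more of Alice's string and less of Bob's. The
terms with $j<i$ then need little information from Alice, and the terms with
$j>i$ need little from Bob. The term $h_i$ needs much from one of them.

\subsection{One-way messages}

The next lemma is a one-bit form of the leftover hash lemma with quantum
side information \cite{Ren05,TSSR11}. We include the proof.

\begin{lemma}\label{lem:hash}
Let $\cA,\cB$ be finite sets, and let $f:\cA\times\cB\to\{\pm1\}$ satisfy
$|\EE_af(a,b)f(a,b')|\le\delta$ for all $b\ne b'$. Let $\rho$ be a density
matrix. For $b\in\cB$ and $\nu\in[N]$ let $\rho_{b,\nu}$ be positive
semidefinite, with $\sum_\nu\rho_{b,\nu}=\rho$ for each $b$. Then
\[
\EE_a\sum_\nu\Big\|\EE_bf(a,b)\rho_{b,\nu}\Big\|_1
\le\sqrt{\delta+N/|\cB|}\;.
\]
\end{lemma}

\begin{proof}
Put $\sigma_\nu=\EE_b\rho_{b,\nu}$ and
$D_{a,\nu}=\EE_bf(a,b)\rho_{b,\nu}$. H\"older's inequality gives
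\[
\|D_{a,\nu}\|_1\le(\tr\sigma_\nu)^{1/2}\,
\|\sigma_\nu^{-1/4}D_{a,\nu}\sigma_\nu^{-1/4}\|_2\;.
\]
Let $g_\nu(b,b')=\tr(\sigma_\nu^{-1/2}\rho_{b,\nu}\sigma_\nu^{-1/2}
\rho_{b',\nu})$, which is non-negative. Since $\sum_\nu\tr\sigma_\nu=1$,
Cauchy--Schwarz bounds the square of the left-hand side of the lemma by
\[
\sum_\nu\EE_{b,b'}g_\nu(b,b')\EE_af(a,b)f(a,b')
\le\sum_\nu\Big(\delta\EE_{b,b'}g_\nu(b,b')
+\frac1{|\cB|}\EE_bg_\nu(b,b)\Big)\;.
\]
We have $\EE_{b,b'}g_\nu(b,b')=\tr\sigma_\nu$. Also
$\rho_{b,\nu}\preceq\rho$, so
$\EE_bg_\nu(b,b)\le
\tr(\sigma_\nu^{-1/2}\sigma_\nu\sigma_\nu^{-1/2}\rho)\le1$.
The lemma follows.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:checksum}]
Let
\[
r_j=9^j(n+w)\;,\qquad d_j=18^{n-j}\;,\qquad
t_j=d_jr_j=2^{n-j}r_n\;,\qquad m=3\cdot2^nr_n\;.
\]
These numbers satisfy
\begin{equation}\label{eq:lengths}
\sum_{j<i}2r_j\le r_i/4\qquad\text{and}\qquad\sum_{j>i}t_j=t_i-r_n\;.
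\end{equation}
Let $F_j$ be the field of order $2^{r_j}$, and let $\pi_j:F_j\to\F_2^w$ be
an $\F_2$-linear surjection. To evaluate $h_j(a,b)$, read the first $2r_j$
bits of $a$ as a pair $(\xi,\zeta)\in F_j^2$. Read the first $t_j$ bits of
$b$ as a polynomial $p$ over $F_j$ of degree less than $d_j$. Set
\[
h_j(a,b)=\pi_j(\zeta\,p(\xi))\;.
\]
We call the bits that are read the \emph{relevant bits} of $a$ and $b$.

Fix a non-trivial character $\chi$ of $\F_2^w$. If $b$ and $b'$ encode
different polynomials $p$ and $p'$, then averaging over $\zeta$ gives
\begin{equation}\label{eq:collision}
\EE_a\chi(h_i(a,b))\chi(h_i(a,b'))=\Pr_\xi[p(\xi)=p'(\xi)]
\le d_i2^{-r_i}\;.
\end{equation}

Fix a strategy. We treat the irrelevant bits of $b_i$ as Bob's private
randomness, so his input is a polynomial $p$ with $2^{t_i}$ possible
values. Let $\mu$ be a possible value of the relevant bits of
$(a_j)_{j<i}$, and let $\mathcal E_\mu$ be the event that Alice's output has
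this value. By \eqref{eq:lengths} there are at most $2^{r_i/4}$ choices of
$\mu$.

For fixed $\mu$, define a function $\nu$ of Bob's output. It consists of the
relevant bits of $(b_j)_{j>i}$ together with the sign
$\chi(\sum_{j<i}h_j(a_j,b_j))$, computed as if $\mathcal E_\mu$ held. By
\eqref{eq:lengths} it has $N=2^{t_i-r_n+1}$ possible values. The quantity
\[
1_{\mathcal E_\mu}\cdot\chi\Big(\sum_{j\ne i}h_j(a_j,b_j)\Big)
\]
is a $\{0,\pm1\}$-valued function of Alice's output and $\nu$. Sum Alice's
measurement operators on input $a$ against this function, to obtain a
Hermitian operator $R_{a,\nu}$ of norm at most one. Let $\rho_{p,\nu}$ be
Alice's unnormalized reduced state on the event that Bob produces $\nu$ on
input $p$. The sum $\sum_\nu\rho_{p,\nu}$ is her reduced state, which does
not depend on $p$. We get
\[
\EE\Big[1_{\mathcal E_\mu}\,\chi\Big(\sum_jh_j(a_j,b_j)\Big)\Big]
=\EE_a\sum_\nu\tr\Big(R_{a,\nu}\EE_p\chi(h_i(a,p))\rho_{p,\nu}\Big)\;.
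\]
By Lemma~\ref{lem:hash} and \eqref{eq:collision}, the absolute value of this
is at most $(d_i2^{-r_i}+2^{1-r_n})^{1/2}\le18^{n/2}2^{-r_i/2}$. Summing
over $\mu$ and using $r_i\ge9(n+w)$,
\[
\Big|\EE\chi\Big(\sum_jh_j(a_j,b_j)\Big)\Big|
\le18^{n/2}\,2^{-9(n+w)/4}\le2^{-w-1}\;.
\]
This holds for all non-trivial $\chi$, and Fourier inversion on $\F_2^w$
finishes the proof.
\end{proof}

\section{Testing Many Qubits with Few Questions}\label{sec:pauli}

In this section and the next, $m$ is a positive multiple of three. All
implicit constants are absolute. In particular, they do not depend on $m$.

\subsection{The test}

We use the following theorem. It says that suitable Cayley graphs of the
groups $\GL_m(\F_2)=\mathrm{SL}_m(\F_2)$ form a bounded-degree family of
expanders. We state it in the equivalent form of a uniform Kazhdan
constant.

\begin{theorem}[\cite{Kas07}]\label{thm:kassabov}
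There are constants $k_0$ and $\kappa$ such that for every positive multiple
$m$ of three there is a set $\Sigma\subseteq\GL_m(\F_2)$ of size at most
$k_0$ with the following property. For every unitary representation $\pi$ of
$\GL_m(\F_2)$ and every vector $f$,
\[
\max_{g\in\GL_m(\F_2)}\|\pi(g)f-f\|\le\kappa\max_{g\in\Sigma}\|\pi(g)f-f\|\;.
\]
\end{theorem}

We add the identity to $\Sigma$ and repeat elements if necessary, so that
$\Sigma$ is a list of $k_0+1$ matrices. Write $g^*=(g^{-1})^{\mathsf T}$,
and let $e$ be the first standard basis vector of $\F_2^m$.

Consider two registers of $m$ qubits. For $\alpha,\beta\in\F_2^m$ and
$s\in\{1,2\}$, let $Z_s(\alpha)$ and $X_s(\beta)$ act on register $s$ by
$|y\rangle\mapsto(-1)^{\alpha\cdot y}|y\rangle$ and
$|y\rangle\mapsto|y+\beta\rangle$, respectively. A \emph{context} is the
group generated by $-I$ and the matrices in one line of the following list,
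where $\alpha$ and $\beta$ range over $\F_2^m$:
\[
\begin{array}{lll}
C_{ZZ}: & Z_1(\alpha),\ Z_2(\beta)\\
C_{XX}: & X_1(\alpha),\ X_2(\beta)\\
C_{ZX}: & Z_1(\alpha),\ X_2(\beta)\\
C_{XZ}: & X_1(\alpha),\ Z_2(\beta)\\
C_g: & Z_1(g\alpha)Z_2(\alpha),\ X_1(g^*\beta)X_2(\beta)
 & \text{(one context for each $g\in\Sigma$)}\\
C_\circ: & Z_1(e)X_2(e),\ X_1(e)Z_2(e)\;.
\end{array}
\]
There are $r_0=k_0+6$ contexts. Each is an abelian group of real symmetric
involutions. For $C_g$ this uses $g\alpha\cdot g^*\beta=\alpha\cdot\beta$.

\begin{definition}[Pauli test]
Each prover receives an arbitrary context, so the question graph is
$K_{r_0,r_0}$. On context $C$ a prover answers with a homomorphism
$\lambda:C\to\{\pm1\}$ such that $\lambda(-I)=-1$. The provers win if their
homomorphisms agree on the intersection of their contexts.
\end{definition}

In the \emph{honest strategy} the provers share $2m$ EPR pairs. Each of them
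jointly measures the matrices in the context received. They always win,
because $P\otimes P$ fixes the shared state whenever $P$ is a real symmetric
involution.

Now take any strategy. For $P\in C$, let $A_C(P)$ be Alice's observable for
the value $\lambda(P)$ on question $C$. It is an involution, the map $A_C$
is a representation of $C$, and $A_C(-I)=-1$. Define $B_C(P)$ for Bob in the
same way. Put
\begin{align*}
Z_A(\alpha)&=A_{C_{ZZ}}(Z_1(\alpha))\;,& X_A(\beta)&=A_{C_{XX}}(X_1(\beta))\;,\\
Z_B(\alpha)&=B_{C_{ZZ}}(Z_1(\alpha))\;,& X_B(\beta)&=B_{C_{XX}}(X_1(\beta))\;.
\end{align*}
When the strategy has error at most $\epsilon$, we write $x\approx y$ for
$\|x-y\|=O(\sqrt\epsilon)$.

\begin{theorem}\label{thm:pauli}
If a strategy for the Pauli test has error at most $\epsilon$, then for all
$\alpha,\beta\in\F_2^m$:
\begin{align*}
Z_A(\alpha)\psi&\approx Z_B(\alpha)\psi\;,&
Z_A(\alpha)X_A(\beta)\psi&\approx(-1)^{\alpha\cdot\beta}X_A(\beta)Z_A(\alpha)\psi\;,\\
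X_A(\beta)\psi&\approx X_B(\beta)\psi\;,&
Z_B(\alpha)X_B(\beta)\psi&\approx(-1)^{\alpha\cdot\beta}X_B(\beta)Z_B(\alpha)\psi\;.
\end{align*}
\end{theorem}

The rest of this section proves the theorem.

\subsection{Rewriting words}

For every $P\in C\cap C'$ we have
\begin{equation}\label{eq:consistent}
\|A_C(P)\psi-B_{C'}(P)\psi\|\le2\sqrt\epsilon\;.
\end{equation}
This already gives the two relations on the left of
Theorem~\ref{thm:pauli}.

A \emph{letter} is a matrix that belongs to some context. For each letter
$P$ choose a context $C$ containing it, and write $A(P)=A_C(P)$ and
$B(P)=B_C(P)$. We choose $C_{ZZ}$ for $Z_1(\alpha)$ and $C_{XX}$ for
$X_1(\beta)$. A \emph{word} is a formal sequence
$\mathbf p=(P_1,\dots,P_k)$ of letters, and
$A(\mathbf p)=A(P_1)\cdots A(P_k)$. All our words have length $O(1)$.

\begin{claim}\label{cl:substitute}
Let $U,U'$ be unitaries of Alice with $U\psi\approx U'\psi$. Then
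$A(\mathbf q)UA(\mathbf p)\psi\approx A(\mathbf q)U'A(\mathbf p)\psi$ for
all words $\mathbf p,\mathbf q$.
\end{claim}

\begin{proof}
Applying \eqref{eq:consistent} to one letter at a time gives
$A(\mathbf p)\psi\approx B(P_k)\cdots B(P_1)\psi$. The unitary
$B(P_k)\cdots B(P_1)$ commutes with $U$ and $U'$.
\end{proof}

A \emph{move} replaces two adjacent letters from a common context by their
product, or does the reverse, or inserts or deletes the letter $I$. Write
$\mathbf p\sim\mathbf q$ if $O(1)$ moves lead from $\mathbf p$ to
$\mathbf q$. Two adjacent letters from a common context can be swapped in
two moves. In particular $-I$ can be moved freely, and we write it as a
sign.

\begin{claim}\label{cl:moves}
If $\mathbf p\sim\mathbf q$, then $A(\mathbf p)\psi\approx A(\mathbf q)\psi$.
\end{claim}

\begin{proof}
For $P,P'\in C$, equation \eqref{eq:consistent} gives
\[
A(P)A(P')\psi\approx A(P)B_C(P')\psi\approx A_C(P)B_C(P')\psi
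\approx A_C(PP')\psi\approx A(PP')\psi\;.
\]
Also $A(I)=1$. Apply Claim~\ref{cl:substitute} once for each move.
\end{proof}

Define the commutator words
$K_s(\alpha,\beta)=(Z_s(\alpha),X_s(\beta),Z_s(\alpha),X_s(\beta))$, and
write $K=K_1$. Juxtaposition of words denotes concatenation.

\begin{lemma}\label{lem:words}
For all $\alpha,\alpha',\beta,\beta'\in\F_2^m$ and $g\in\Sigma$:
\begin{enumerate}
\item $K(g\alpha,g^*\beta)\sim K(\alpha,\beta)$.
\item $K(\alpha+\alpha',\beta)\sim K(\alpha,\beta)K(\alpha',\beta)$ and
$K(\alpha,\beta+\beta')\sim K(\alpha,\beta)K(\alpha,\beta')$.
\item $K(e,e)\sim(-I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any letter $Z_1(\cdot)$ or $X_1(\cdot)$ shares a context with any letter
$Z_2(\cdot)$ or $X_2(\cdot)$. So we can sort such letters by register.

Let $P=Z_1(g\alpha)Z_2(\alpha)$ and $P'=X_1(g^*\beta)X_2(\beta)$. In $C_g$
we have $(P,P',P,P')\sim(I)$. Split $P$ in $C_{ZZ}$, split $P'$ in $C_{XX}$,
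and sort. This gives $K(g\alpha,g^*\beta)K_2(\alpha,\beta)\sim(I)$. As all
letters are involutions,
\begin{equation}\label{eq:reverse}
K(g\alpha,g^*\beta)\sim\text{the reversal of }K_2(\alpha,\beta)\;.
\end{equation}
The identity belongs to $\Sigma$, so the first statement follows.

By \eqref{eq:reverse}, the word $K(\alpha,\beta)$ can be moved past any
letter $Z_1(\cdot)$ or $X_1(\cdot)$. Abbreviate $Z_1(\alpha)$,
$Z_1(\alpha')$, $X_1(\beta)$, $X_1(\beta')$ to $Z,Z',X,X'$. Then
\begin{align*}
K(\alpha+\alpha',\beta)&\sim(Z,Z',X,Z',Z,X)
\sim(Z)\,K(\alpha',\beta)\,(X,Z,X)\sim K(\alpha,\beta)K(\alpha',\beta)\;,\\
K(\alpha,\beta+\beta')&\sim(Z,X,X',Z,X',X)
\sim(Z,X,Z)\,K(\alpha,\beta')\,(X)\sim K(\alpha,\beta)K(\alpha,\beta')\;.
\end{align*}

The third statement is the Mermin--Peres argument. We omit the argument $e$.
The matrix $(Z_1X_2)(X_1Z_2)=-(Z_1Z_2)(X_1X_2)$ lies both in $C_\circ$ and
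in the context $C_g$ with $g$ the identity. Hence
$(Z_1X_2,X_1Z_2)\sim-(Z_1Z_2,X_1X_2)$. Splitting and sorting,
\[
(Z_1,X_1,X_2,Z_2)\sim-(Z_1,X_1,Z_2,X_2)\;.
\]
Thus $(X_2,Z_2)\sim-(Z_2,X_2)$, and \eqref{eq:reverse} gives
$K(e,e)\sim(-I)$.
\end{proof}

\subsection{From one pair of operators to all pairs}

\begin{proof}[Proof of Theorem~\ref{thm:pauli}]
Let $f(\alpha,\beta)=A(K(\alpha,\beta))\psi$. The group $\GL_m(\F_2)$ acts
on pairs by $g(\alpha,\beta)=(g\alpha,g^*\beta)$. It therefore acts
unitarily on vector-valued functions of pairs, with the mean-square norm.
By Claim~\ref{cl:moves} and Lemma~\ref{lem:words}, each element of $\Sigma$
moves $f$ by $O(\sqrt\epsilon)$. Theorem~\ref{thm:kassabov} now gives, for
\emph{every} $g\in\GL_m(\F_2)$,
\begin{equation}\label{eq:invariant}
\EE_{\alpha',\beta'}\|f(g\alpha',g^*\beta')-f(\alpha',\beta')\|^2
=O(\epsilon)\;.
\end{equation}

Suppose $\alpha\cdot\beta=1$. Let the columns of $g^{-1}$ be $\alpha$
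followed by a basis of $\beta^\perp$. Then $g(\alpha,\beta)=(e,e)$. For
uniform $(\alpha',\beta')$, each of the four pairs in
$\{\alpha',\alpha'+\alpha\}\times\{\beta',\beta'+\beta\}$ is uniform. By
\eqref{eq:invariant} we can fix $(\alpha',\beta')$ so that
$f(gy)\approx f(y)$ for all four of these pairs $y$. By
Lemma~\ref{lem:words}, $K(\alpha,\beta)$ is equivalent to the concatenation
of the four words $K(y)$, and $K(e,e)$ to the concatenation of the four
words $K(gy)$. Claims~\ref{cl:substitute} and~\ref{cl:moves} yield
\[
f(\alpha,\beta)\approx f(e,e)\approx-\psi\;.
\]

Suppose $\alpha\cdot\beta=0$ and $\beta\ne0$. Write
$\alpha=\alpha_1+\alpha_2$ with
$\alpha_1\cdot\beta=\alpha_2\cdot\beta=1$. Then
$K(\alpha,\beta)\sim K(\alpha_1,\beta)K(\alpha_2,\beta)$, so
$f(\alpha,\beta)\approx\psi$. If $\beta=0$, then $f(\alpha,\beta)=\psi$.

In all cases
$Z_A(\alpha)X_A(\beta)Z_A(\alpha)X_A(\beta)\psi
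\approx(-1)^{\alpha\cdot\beta}\psi$. Multiplying on the left by
$X_A(\beta)Z_A(\alpha)$ gives Alice's commutation relation. Bob's follows by
exchanging the roles of the provers.
\end{proof}

\section{Large Complete Graphs Are Resistant}\label{sec:complete}

\begin{theorem}\label{thm:complete}
The graph $K_{r_0,r_0}$ is resistant.
\end{theorem}

\subsection{The game}

Fix $\gamma\in(0,1)$ and $n$. Let $w=\lceil\log(2/\gamma)\rceil$, so that
$\gamma/4\le2^{-w}\le\gamma/2$. Take $m$ and $h_1,\dots,h_n$ from
Theorem~\ref{thm:checksum}.

For $i\in[n]$ we define a game $\cG_i$. Its questions are those of the Pauli
test. Alice answers with a homomorphism $\lambda_A$ and strings
$(a_j)_{j\ne i}$. Bob answers with a homomorphism $\lambda_B$ and strings
$(b_j)_{j\ne i}$. The verifier checks two conditions:
\begin{itemize}
\item The homomorphisms pass the Pauli test.
\item If Alice's question is $C_{ZZ}$ and Bob's is $C_{XX}$, then
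$\sum_{j=1}^nh_j(a_j,b_j)\ne0$. Here $a_i$ and $b_i$ are defined by
$\lambda_A(Z_1(\alpha))=(-1)^{\alpha\cdot a_i}$ and
$\lambda_B(X_1(\beta))=(-1)^{\beta\cdot b_i}$ for all $\alpha,\beta$.
\end{itemize}
Let $\cG=\bigoplus_{i\in[n]}\cG_i$.

\begin{claim}\label{cl:honest}
The game $\cG$ has an $(n,\gamma)$-strategy.
\end{claim}

\begin{proof}
The provers play the honest strategy for the Pauli test in each coordinate,
on separate EPR pairs. If Alice's $j$-th question is $C_{ZZ}$, she reads
$a_j$ from her homomorphism as above. Otherwise she samples $a_j$ uniformly.
Bob obtains $b_j$ in the same way, with $C_{XX}$ in place of $C_{ZZ}$. In
coordinate $i$ they name the index $i$ and report their $i$-th homomorphisms
together with the strings for all $j\ne i$.

Measuring one half of an EPR pair in the $Z$ basis and the other half in the
$X$ basis gives independent uniform bits. So for any question vectors, all
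$2n$ strings are independent and uniform. Every coordinate is won unless the
one sum $\sum_jh_j(a_j,b_j)$ vanishes. Outputting uniform strings is one of
the strategies covered by Theorem~\ref{thm:checksum}. Hence the sum vanishes
with probability at most $\frac32\cdot2^{-w}\le\gamma$.
\end{proof}

\subsection{Turning outcomes into questions}

\begin{lemma}\label{lem:slot}
For every $i\in[n]$ we have $\err(\cG_i)=\Omega(2^{-w})$.
\end{lemma}

\begin{proof}
Take a strategy for $\cG_i$ with error $\epsilon$.
Theorem~\ref{thm:pauli} applies to it. Let $E_a$ be Alice's projection onto
$a_i=a$ on question $C_{ZZ}$, and let $F_b$ be Bob's projection onto
$b_i=b$ on question $C_{XX}$. Thus
\[
E_a=\EE_\alpha(-1)^{\alpha\cdot a}Z_A(\alpha)\;,\qquad
F_b=\EE_\beta(-1)^{\beta\cdot b}X_B(\beta)\;.
\]
Let $L_{a,b}$ project onto those outcomes of the measurements for
$(C_{ZZ},C_{XX})$ whose strings satisfy
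$h_i(a,b)+\sum_{j\ne i}h_j(a_j,b_j)=0$. It commutes with $E_a$ and $F_b$,
and the second check of the verifier gives
\begin{equation}\label{eq:lose}
\sum_{a,b}\|L_{a,b}E_aF_b\psi\|^2\le\epsilon\;.
\end{equation}

We build a strategy for the experiment in Theorem~\ref{thm:checksum}. On
input $a$, Alice measures $\{E_{a'}\}$ and applies $X_A(a+a')$, where $a'$
is the outcome. She then performs her measurement for $C_{ZZ}$ and outputs
the strings $(a_j)_{j\ne i}$. On input $b$, Bob measures $\{F_{b'}\}$,
applies $Z_B(b+b')$, and performs his measurement for $C_{XX}$. Substituting
$\beta=a+a'$ and $\alpha=b+b'$, the probability that the checksum vanishes
is
\begin{equation}\label{eq:p}
p=\EE_{\alpha,\beta}\sum_{a,b}
\big\|L_{a,b}\;X_A(\beta)E_{a+\beta}\;Z_B(\alpha)F_{b+\alpha}\,\psi\big\|^2\;.
\end{equation}

Fix $\alpha$ and $\beta$. Parseval's identity and Theorem~\ref{thm:pauli}
give
\begin{multline*}
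\sum_a\|(X_A(\beta)E_{a+\beta}-E_aX_A(\beta))\psi\|^2\\
=\EE_{\alpha'}\|((-1)^{\alpha'\cdot\beta}X_A(\beta)Z_A(\alpha')
-Z_A(\alpha')X_A(\beta))\psi\|^2=O(\epsilon)\;.
\end{multline*}
In the same way,
$\sum_b\|(Z_B(\alpha)F_{b+\alpha}-F_bZ_B(\alpha))\psi\|^2=O(\epsilon)$.
Theorem~\ref{thm:pauli} also gives
\[
X_A(\beta)Z_B(\alpha)\psi\approx X_A(\beta)Z_A(\alpha)\psi
\approx\pm Z_A(\alpha)X_A(\beta)\psi\approx\pm Z_A(\alpha)X_B(\beta)\psi\;.
\]
We use these three estimates in turn. In the direct sum indexed by $(a,b)$,
\begin{align*}
\big(X_A(\beta)E_{a+\beta}\,Z_B(\alpha)F_{b+\alpha}\psi\big)_{a,b}
&\approx\big(E_aX_A(\beta)\,Z_B(\alpha)F_{b+\alpha}\psi\big)_{a,b}\\
&\approx\big(E_aF_b\,X_A(\beta)Z_B(\alpha)\psi\big)_{a,b}\\
&\approx\pm\big(E_aF_b\,Z_A(\alpha)X_B(\beta)\psi\big)_{a,b}\;.
\end{align*}
In the first two steps the operators of the other prover form an isometry
into the direct sum, so they do not increase the error. Each component of
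the last vector equals $\pm E_aF_b\psi$. Combining this with
\eqref{eq:lose} and \eqref{eq:p}, we obtain $p=O(\epsilon)$. On the other
hand, $p\ge2^{-w-1}$ by Theorem~\ref{thm:checksum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By Lemmas~\ref{lem:sum} and~\ref{lem:slot},
$\err(\cG)=\Omega(2^{-w})=\Omega(\gamma)$, with a constant that does not
depend on $n$. Claim~\ref{cl:honest} provides the $(n,\gamma)$-strategy.
\end{proof}

\section{Cycles Are Resistant}\label{sec:cycles}

Fix $\ell\ge2$. Let $C_{2\ell}[r]$ be the graph with $r$ vertices of each
\emph{type} $0,\dots,2\ell-1$, in which two vertices are adjacent if their
types are consecutive modulo $2\ell$. Alice holds the even types. Thus
$C_{2\ell}[1]$ is the cycle of length $2\ell$, and $C_{2\ell}[r]$ contains
$K_{r,r}$.

\begin{theorem}\label{thm:halving}
If $C_{2\ell}[2r]$ is resistant, then so is $C_{2\ell}[r]$.
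\end{theorem}

In this section implicit constants may depend on $\ell$ and $r$. Write
$Q=C_{2\ell}[r]$ and $Q'=C_{2\ell}[2r]$. We label the vertices of $Q'$ by
pairs $(u,a)$, where $u$ is a vertex of $Q$ and $a\in\{\pm1\}$.

\subsection{The game}

Let $\theta=\pi/(2\ell)$. In the \emph{ideal strategy} the provers share
$\Phi=(|00\rangle+|11\rangle)/\sqrt2$. On a question $u$ of type $j$, a
prover measures the qubit observable
\[
O_u=\cos(j\theta)Z+\sin(j\theta)X\;,
\]
where $Z$ and $X$ are the Pauli matrices. For an edge $(u,v)$ let
$c_{uv}=\langle\Phi|O_u\otimes O_v|\Phi\rangle$. This is $-\cos\theta$ if
the types are $0$ and $2\ell-1$, and $\cos\theta$ otherwise. Each of the
four pairs of outcomes has probability $(1\pm\cos\theta)/4>0$.

Given a game $\cG'$ on $Q'$, a number $\eta\in(0,1)$ and an integer $k$, we
define a game $\cG$ on $Q$. Alice answers with signs $a_1,\dots,a_k$ and $k$
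answers for $\cG'$. Bob answers with signs $b_1,\dots,b_k$ and $k$ answers
for $\cG'$. On questions $(u,v)$ the verifier checks that:
\begin{itemize}
\item $\big|\frac1k\sum_ta_tb_t-c_{uv}\big|\le\eta$.
\item For each $t\in[k]$, the $t$-th pair of answers wins $\cG'$ on the
questions $(u,a_t)$ and $(v,b_t)$.
\end{itemize}

\begin{claim}\label{cl:cycle-honest}
Suppose that $2n\exp(-k\eta^2/2)\le\gamma/2$ and that $\cG'$ has an
$(nk,\gamma/2)$-strategy. Then $\cG$ has an $(n,\gamma)$-strategy.
\end{claim}

\begin{proof}
The provers obtain their $nk$ signs from independent copies of the ideal
strategy. By Hoeffding's inequality, with probability at least $1-\gamma/2$
the first check passes in all coordinates whose questions form an edge. The
questions and signs determine $nk$ questions of $\cG'$ for each prover. They
answer these with the $(nk,\gamma/2)$-strategy, on a separate state. Its
guarantee holds for every pair of question vectors. So the second check
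passes in all those coordinates with probability at least $1-\gamma/2$.
\end{proof}

\subsection{Locating a qubit}

Take a strategy for $\cG$ with error at most $\eta$. Let $W_{u,t}$ be the
$\pm1$-valued observable for the $t$-th sign on question $u$. We now write
$x\approx y$ for $\|x-y\|=O(\sqrt\eta)$. The next lemma is a form of the
known rigidity of the chained Bell inequality \cite{Weh06,SASA16}.

\begin{lemma}\label{lem:qubit}
There is $t\in[k]$ such that the observables $W_u=W_{u,t}$ have the
following property. If $p$ is a non-commutative polynomial with
$p((O_u)_u)\Phi=0$, then $p((W_u)_u)\psi\approx0$. The implicit constant
depends on $p$.
\end{lemma}

\begin{proof}
A \emph{transversal} is a choice of one vertex $u_j$ of each type $j$. For a
transversal and an index $t$, put $f_j=W_{u_j,t}\psi$, and extend this
sequence by $f_{j+2\ell}=-f_j$. Define the \emph{deficit}
\[
D=2\ell\cos\theta-\sum_{j=0}^{2\ell-1}\langle f_j,f_{j+1}\rangle\;.
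\]
On such antiperiodic sequences, consider the self-adjoint operator
$(Lf)_j=2\cos\theta\,f_j-f_{j-1}-f_{j+1}$. Its eigenvalues are the numbers
$2\cos\theta-2\cos((2s+1)\theta)$, which lie in $[0,4]$. Moreover
$\langle f,Lf\rangle=2D$, where we sum over one period. Hence
\begin{equation}\label{eq:deficit}
D\ge0\qquad\text{and}\qquad
\sum_{j=0}^{2\ell-1}\|(Lf)_j\|^2\le8D\;.
\end{equation}

For every edge, the first check of the verifier implies that
$\EE_t\langle\psi|W_{u,t}W_{v,t}|\psi\rangle$ is within $3\eta$ of $c_{uv}$.
So each transversal has $\EE_tD\le6\ell\eta$. Since deficits are
non-negative, we can fix $t$ for which all $r^{2\ell}$ transversals have
$D=O(\eta)$. By \eqref{eq:deficit}, each of them satisfies
\begin{equation}\label{eq:recurrence}
f_{j-1}+f_{j+1}\approx2\cos\theta\,f_j\quad\text{for all }j\;.
\end{equation}

Fix one transversal $(u_j)$. If $u$ has type $j$, compare
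\eqref{eq:recurrence} at $j+1$ with the same relation after $u_j$ is
replaced by $u$. This shows $W_u\psi\approx f_j$. Solving the recurrence,
every $W_u\psi$ is approximately a linear combination of $f_0$ and $f_1$,
with the same coefficients as in the ideal strategy. There these two vectors
are linearly independent. So the lemma holds for all homogeneous linear $p$.

Put $A_0=W_{u_0}$, $A_1=W_{u_2}$, $B_0=W_{u_1}$ and $B_1=W_{u_3}$. By the
linear case, each $W_u\psi$ is approximately a fixed combination of
$A_0\psi$ and $A_1\psi$. It is also approximately a fixed combination of
$B_0\psi$ and $B_1\psi$. Using $B_0\psi\approx(A_0+A_1)\psi/(2\cos\theta)$
twice in $B_0^2\psi=\psi$, we get
\begin{equation}\label{eq:anticommute}
(A_0A_1+A_1A_0)\psi\approx2\cos(2\theta)\,\psi\;.
\end{equation}

Consider any monomial applied to $\psi$. We can convert Bob's factors into
combinations of $A_0$ and $A_1$, one at a time, starting from the right. As
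in Claim~\ref{cl:substitute}, a relation among Alice's operators that holds
on $\psi$ may also be used in the middle of a product. Indeed, the factors
to its right can be transferred to Bob and then back. Using the linear
relations, $A_0^2=A_1^2=1$ and \eqref{eq:anticommute}, we reach
\[
p((W_u)_u)\psi\approx(z_0+z_1A_0+z_2A_1+z_3A_0A_1)\psi\;,
\]
with scalars $z_0,\dots,z_3$ that depend only on $p$. For the ideal strategy
the same calculation is exact. There $1,A_0,A_1,A_0A_1$ form a basis of the
$2\times2$ matrices, and so the four vectors obtained by applying them to
$\Phi$ are linearly independent. Thus $p((O_u)_u)\Phi=0$ forces
$z_0=\dots=z_3=0$.
\end{proof}

\subsection{Turning signs into questions}

\begin{lemma}\label{lem:cycle-sound}
There are $\eta_0,M>0$, depending only on $\ell$ and $r$, such that if
$\eta\le\eta_0$ and $\err(\cG)<\eta$, then $\err(\cG')\le M\eta$.
\end{lemma}

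\begin{proof}
We keep the notation of Lemma~\ref{lem:qubit} and its proof. Let
$W_u^a=(1+aW_u)/2$ be the projection onto the sign $a$, and put
$\varphi=W_{u_0}^{+1}W_{u_1}^{+1}\psi$.

In the ideal strategy, $A_0$ and $A_1$ are non-parallel qubit observables.
So every element of $\mathrm{SU}(2)$ is a finite product of factors
$\cos\xi+\mathrm i\sin\xi\,A_s$ with $\xi\in\mathbb R$ and $s\in\{0,1\}$.
For each question $(u,a)$ of Alice in $Q'$, choose such a product $U_{u,a}$
that, in the ideal strategy, maps the $+1$ eigenvector of $O_{u_0}$ to the
$a$ eigenvector of $O_u$. Choose $U_{v,b}$ for Bob in the same way, using
$B_0,B_1$ and starting from the $+1$ eigenvector of $O_{u_1}$. Evaluated on
the actual observables, these polynomials are still unitary, because $A_s$
and $B_s$ are Hermitian involutions.

Let $(u,v)$ be an edge and let $a,b\in\{\pm1\}$. In the ideal strategy,
$U_{u,a}U_{v,b}\varphi$ and $W_u^aW_v^b\psi$ are non-zero multiples of the
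same product vector. By Lemma~\ref{lem:qubit}, the actual strategy satisfies
\begin{equation}\label{eq:steer}
U_{u,a}U_{v,b}\varphi\approx z_{uvab}\,W_u^aW_v^b\psi\;,
\end{equation}
where $z_{uvab}\ne0$ is determined by the ideal strategy. Since
$\sum_{a,b}\|W_u^aW_v^b\psi\|^2=1$, it follows that $\|\varphi\|=\Omega(1)$
once $\eta_0$ is small enough.

Here is a strategy for $\cG'$. The provers share $\varphi/\|\varphi\|$. On
question $(u,a)$, Alice applies $U_{u,a}$, performs her original measurement
for $u$, and returns the $t$-th answer. Bob does likewise. Let $\Lambda$
project onto the outcomes of the measurements for $(u,v)$ whose $t$-th
answers lose $\cG'$ on the questions $(u,a)$ and $(v,b)$. The second check
of the verifier gives $\|\Lambda W_u^aW_v^b\psi\|^2\le\eta$. By
\eqref{eq:steer}, the new strategy loses on these questions with probability
$\|\Lambda U_{u,a}U_{v,b}\varphi\|^2/\|\varphi\|^2=O(\eta)$.
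\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
Let $Q'$ be resistant with constant $c'$, and put
$c=\min(1/2,\eta_0,c'/(4M))$. Given $\gamma$ and $n$, set $\eta=c\gamma$ and
choose $k$ with $2n\exp(-k\eta^2/2)\le\gamma/2$. Take a game $\cG'$ on $Q'$
that has an $(nk,\gamma/2)$-strategy and satisfies
$\err(\cG')\ge c'\gamma/2$. By Claim~\ref{cl:cycle-honest}, the game $\cG$
has an $(n,\gamma)$-strategy. Since $c'\gamma/2>M\eta$,
Lemma~\ref{lem:cycle-sound} shows that $\err(\cG)\ge\eta=c\gamma$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Suppose $Q$ contains a cycle of length $2\ell$. Let $r\ge r_0$ be a power of
two. By Theorem~\ref{thm:complete} and Claim~\ref{cl:monotone},
$C_{2\ell}[r]$ is resistant. Applying Theorem~\ref{thm:halving} $\log r$
times, we find that $C_{2\ell}[1]$ is resistant. By Claim~\ref{cl:monotone},
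so is $Q$, and \eqref{eq:err} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
The question set $\{0,1\}^2$ is the cycle of length four. For each $n$ take
a game $\cG_n$ on it with $\err(\cG_n)\ge c\gamma$ and an
$(n,\gamma)$-strategy. Let $\cG=\bigoplus_{n\ge1}\cG_n$. By naming the index
$n$ in every coordinate, the provers win $\cG^n$ with probability at least
$1-\gamma$. Any strategy for $\cG$ can be modified to use only finitely many
answers, at an arbitrarily small cost in error. Lemma~\ref{lem:sum}
therefore gives $\err(\cG)\ge c\gamma/384$, and so $\val^*(\cG)<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
The projection to the two provers is resistant. Use the corresponding games
and ignore the answers of all other provers. An $(n,\gamma)$-strategy
succeeds under any distribution of questions. Conversely, a multi-prover
strategy gives a strategy for the two provers, by handing the remaining
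registers to Alice. It loses with probability at least $c\gamma$ on some
edge of the projection. That edge is asked with probability at least one
over the size of the question set.
\end{proof}

\begin{thebibliography}{CSUU08}

\bibitem[BC90]{BC90} S.~Braunstein and C.~Caves.
Wringing out better Bell inequalities.
\emph{Annals of Physics} 202, 1990.

\bibitem[CSUU08]{CSUU08} R.~Cleve, W.~Slofstra, F.~Unger and S.~Upadhyay.
Perfect parallel repetition theorem for quantum XOR proof systems.
\emph{Computational Complexity} 17, 2008.

\bibitem[dlS22]{dlS22} M.~de la Salle.
Spectral gap and stability for groups and non-local games.
Preprint, 2022.

\bibitem[DSV15]{DSV15} I.~Dinur, D.~Steurer and T.~Vidick.
A parallel repetition theorem for entangled projection games.
\emph{Computational Complexity} 24, 2015.

\bibitem[DW09]{DW09} Y.~Dodis and D.~Wichs.
Non-malleable extractors and symmetric key cryptography from weak secrets.
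\emph{STOC}, 2009.

\bibitem[FV02]{FV02} U.~Feige and O.~Verbitsky.
Error reduction by parallel repetition---a negative result.
\emph{Combinatorica} 22, 2002.

\bibitem[HHR16]{HHR16} J.~H\k{a}z{\l}a, T.~Holenstein and A.~Rao.
Forbidden subgraph bounds for parallel repetition and the density
Hales--Jewett theorem. arXiv:1604.05757, 2016.

\bibitem[Hol09]{Hol09} T.~Holenstein.
Parallel repetition: simplification and the no-signaling case.
\emph{Theory of Computing} 5, 2009.

\bibitem[Kas07]{Kas07} M.~Kassabov.
Universal lattices and unbounded rank expanders.
\emph{Inventiones Mathematicae} 170, 2007.

\bibitem[KRT10]{KRT10} J.~Kempe, O.~Regev and B.~Toner.
Unique games with entangled provers are easy.
\emph{SIAM Journal on Computing} 39, 2010.

\bibitem[KV11]{KV11} J.~Kempe and T.~Vidick.
Parallel repetition of entangled games. \emph{STOC}, 2011.

\bibitem[Mer90]{Mer90} N.~D.~Mermin.
Simple unified form for the major no-hidden-variables theorems.
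\emph{Physical Review Letters} 65, 1990.

\bibitem[Mit25]{Mit25} K.~Mittal.
Multiplayer parallel repetition is the same as high-dimensional extremal
combinatorics. arXiv:2510.24910, 2025.

\bibitem[NV17]{NV17} A.~Natarajan and T.~Vidick.
A quantum linearity test for robustly verifying entanglement.
\emph{STOC}, 2017.

\bibitem[NW19]{NW19} A.~Natarajan and J.~Wright.
$\mathrm{NEEXP}\subseteq\mathrm{MIP}^*$. \emph{FOCS}, 2019.

\bibitem[NZ23]{NZ23} A.~Natarajan and T.~Zhang.
Quantum free games. \emph{STOC}, 2023.

\bibitem[Ope26]{OAI26} OpenAI.
Threshold parallel repetition for finite-dimensional entangled games.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Per90]{Per90} A.~Peres.
Incompatible results of quantum measurements.
\emph{Physics Letters A} 151, 1990.

\bibitem[Rao06]{Rao06} A.~Rao.
Extractors for a constant number of polynomially small min-entropy
independent sources. \emph{STOC},  2006.

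\bibitem[Raz98]{Raz98} R.~Raz.
A parallel repetition theorem. \emph{SIAM Journal on Computing} 27, 1998.

\bibitem[Ren05]{Ren05} R.~Renner.
\emph{Security of Quantum Key Distribution}. PhD thesis, ETH Z\"urich, 2005.

\bibitem[\v{S}ASA16]{SASA16} I.~\v{S}upi\'c, R.~Augusiak, A.~Salavrakos and
A.~Ac\'in. Self-testing protocols based on the chained Bell inequalities.
\emph{New Journal of Physics} 18, 2016.

\bibitem[TSSR11]{TSSR11} M.~Tomamichel, C.~Schaffner, A.~Smith and R.~Renner.
Leftover hashing against quantum side information.
\emph{IEEE Transactions on Information Theory} 57, 2011.

\bibitem[Ver96]{Ver96} O.~Verbitsky.
Towards the parallel repetition conjecture.
\emph{Theoretical Computer Science} 157, 1996.

\bibitem[Weh06]{Weh06} S.~Wehner.
Tsirelson bounds for generalized Clauser--Horne--Shimony--Holt inequalities.
\emph{Physical Review A} 73, 2006.

\bibitem[Yue16]{Yue16} H.~Yuen.
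A parallel repetition theorem for all entangled games. \emph{ICALP}, 2016.

\end{thebibliography}

\end{document}
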